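\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\vv}{\mathfrak v}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\title[A universal bound for total mean curvature]{A universal bound for total mean curvature\\ under a lower Ricci bound on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
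\begin{document}

\begin{abstract}
The total mean curvature of a spin fill-in is known to be bounded in
terms of lower bounds for its scalar and mean curvature and a constant
that depends on the boundary metric. We show that, in every dimension,
this constant depends only on the diameter of the boundary and a lower
bound for its Ricci curvature. The boundary may be arbitrarily
collapsed. In particular, a mean convex spin fill-in of dimension $n$
with nonnegative scalar curvature satisfies
$\int_\Sigma H\le C(n)\diam(\Sigma)^{n-2}$ whenever $\Ric_\Sigma\ge0$.
Under a lower Ricci bound we also recover the sharp Shi--Tam constant
as the boundary approaches the round sphere in the Gromov--Hausdorff
sense. The proof combines a spinorial estimate on almost Euclidean
balls with a codimension one packing theorem for manifolds with Ricci
curvature bounded below.
\end{abstract}
\maketitle

\section{Introduction}

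Let $(\Omega^n,g)$ be a compact spin manifold with nonnegative scalar
curvature whose boundary $(\Sigma,\gamma)$ has positive mean curvature
$H$. If $\Sigma$ is isometric to a strictly convex hypersurface of
$\R^n$, then by Shi--Tam \cite{ST} the integral of $H$ is at most the
total mean curvature of that hypersurface. This has a consequence in
which the embedding no longer appears:
\begin{equation}\label{eq:diam}
 \int_\Sigma H\,d\sigma_\gamma\le C(n)\diam(\Sigma,\gamma)^{n-2}.
\end{equation}
For $n\ge4$ a general metric has no such embedding, even locally and
even if it is positively curved. We prove \eqref{eq:diam} for every
connected boundary of nonnegative Ricci curvature.

We call $(\Omega,g)$ a fill-in of its boundary, and take $H$ with
respect to the outward normal $\nu$, so that $H=n-1$ for the unit ball.
Gromov \cite{Gro} conjectured that $\int H$ is bounded above in terms
of the boundary metric and a lower bound for the scalar curvature
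$R_g$. After earlier work of Mantoulidis--Miao \cite{MM} and
Shi--Wang--Wei \cite{SWW}, this was proved for spin fill-ins by B\"ar
\cite{Bar} and Frenck--Hanke--Hirsch \cite{FHH}, with a constant that
also involves a lower bound for $H$. For $H\ge0$, the spin assumption
was removed in \cite{FHH,WW}. B\"ar \cite{BarLower} showed that the
lower bound for $H$ is necessary, and Z.~Wang \cite{Wang} showed that
it is necessary for every boundary metric when $n\ge3$.

These results leave open which features of the boundary determine the
constant. In \cite{Bar} it is defined by a choice of finitely many
spinor fields, and in \cite{FHH} by a sequence of surgeries. It cannot
be bounded by volume and diameter alone \cite{FHH}. Wang--Wei \cite{WW}
obtain bounds in terms of coarse boundary data, but for the harmonic
mean of $H$. Gromov's expectation was the following; see
\cite[Conjecture 1.2]{SWW}. In view of \cite{Wang}, we state it for
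mean convex fill-ins.

\begin{conjecture}\label{conj}
If $R_g\ge0$, $H\ge0$, and $\Sigma$ is $\lambda$-bi-Lipschitz to the
unit sphere $S^{n-1}$, then
$\int_\Sigma H\le C(\lambda)(n-1)\Vol(S^{n-1})$, where $C(\lambda)\to1$
as $\lambda\to1$.
\end{conjecture}

Shi--Wang--Wei \cite{SWW} proved this for surfaces of nonnegative Gauss
curvature. In higher dimensions they treated metrics of positive scalar
curvature that are $C^0$-close to the round metric and bounded in
$W^{1,p}$, $p>n-1$. Our main theorem needs no control of the metric in
coordinates and no assumption on the topology of the boundary.

\begin{theorem}\label{thm:main}
Let $(\Omega^n,g)$, $n\ge3$, be a compact spin manifold with
$R_g\ge-\kappa^2$ and $H\ge-\eta$, where $\kappa,\eta\ge0$. Let
$(\Sigma,\gamma)$ be a boundary component with
$\Ric_\gamma\ge-(n-2)\Lambda^2$, $\Lambda\ge0$. Then every ball
$B_r(x)\subset\Sigma$ with $\Lambda r\le1$ satisfies
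\begin{equation}\label{eq:local}
 \int_{B_r(x)}|H|\,d\sigma_\gamma
 \le C(n)\bigl(1+(\kappa+\eta)r\bigr)r^{n-2}.
\end{equation}
Consequently, if $L=\diam(\Sigma,\gamma)$,
\begin{equation}\label{eq:global}
 \int_\Sigma|H|\,d\sigma_\gamma
 \le C(n)e^{(n-2)\Lambda L}\bigl(1+(\kappa+\eta)L\bigr)L^{n-2}.
\end{equation}
\end{theorem}

Thus the bound in Gromov's conjecture is uniform on each class of
boundaries covered by Gromov's precompactness theorem. The estimate
resembles Petrunin's bound for the total scalar curvature of a unit
ball under a lower sectional curvature bound \cite{Pet}. The linear
growth in $\kappa$ and $\eta$ is optimal, by the examples in
\cite{Bar,BarLower}. Collapsing boundaries can carry a definite amount
of mean curvature. For instance, the flat fill-in
$D^2_\eps\times T^{n-2}$ has $\int H=2\pi\Vol(T^{n-2})$ for every
radius $\eps$, while its boundary volume tends to zero.

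Near the round sphere we obtain the sharp constant.

\begin{theorem}\label{thm:sharp}
Given $n\ge3$, $\Lambda\ge0$ and $\eps>0$, there is $\delta>0$ with the
following property. Let $(\Omega^n,g)$ be a compact spin manifold with
$R_g\ge0$ and $H\ge0$. If a boundary component $(\Sigma,\gamma)$
satisfies $\Ric_\gamma\ge-(n-2)\Lambda^2$ and
$d_{GH}(\Sigma,S^{n-1})<\delta$, then
\[
 \int_\Sigma H\,d\sigma_\gamma\le(n-1)\Vol(S^{n-1})+\eps.
\]
\end{theorem}

Together, the two theorems give both assertions of
Conjecture~\ref{conj} in all dimensions, for spin fill-ins whose
boundaries satisfy a fixed lower Ricci bound. The constant
$C(\lambda)$ then depends on that bound. For $n=3$ the spin assumption
can be dropped from both theorems by passing to the orientation cover.
We do not know how to remove it for $n\ge4$. Our constants come from
compactness arguments and are not explicit.

Collapsing is handled by an intrinsic result. On a closed
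$m$-manifold, and for $\eps\in(0,1)$, let $\varrho_\eps(x)$ be the
largest $r\le1$ such that, for all $s\le r$, the volume of $B_s(x)$ is
at least $1-\eps$ times that of a Euclidean ball of radius $s$.

\begin{theorem}\label{thm:scale}
If $(\Sigma^m,\gamma)$ is closed, $m\ge2$, and $\Ric_\gamma\ge-(m-1)$,
then
\[
 \int_{B_1(x)}\varrho_\eps^{-1}\,d\sigma_\gamma\le C(m,\eps)
 \qquad(x\in\Sigma).
\]
\end{theorem}

Flat tori with one short circle show that $\varrho_\eps^{-1}$ cannot be
replaced by a higher power. Under a lower volume bound, every power
less than two is allowed, by Cheeger--Naber \cite{CN13}.
Theorem~\ref{thm:scale} is a quantitative counterpart of the theorem of
Cheeger--Colding that collapsed limits have dimension at most $m-1$
\cite{CC1}, and we use their idea of finding lines away from the cut
locus of a point. If $\varrho_\eps$ is replaced by a uniform upper
bound, the estimate becomes the codimension one volume growth bound
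conjectured by Gromov \cite{Large}. We recall that a proof of that
conjecture was announced in 2026 by B.~Kong and X.~Zhu. We have not
consulted their work and claim nothing new for that case. Our
application needs the version in which the scale varies from point to
point.

From now on $m=n-1$, and all balls lie in the $m$-manifold $\Sigma$ or
in a limit of such manifolds. We use $\Delta=\operatorname{div}\nabla$
and $P_t=e^{t\Delta}$. Unless stated otherwise, $c$ and $C$ are
positive constants depending only on $m$.

\section{The spinorial mechanism}

Let $\Sp$ be the restriction of the spinor bundle of $\Omega$ to
$\partial\Omega$. It carries the spin connection $\nabla$ of the
boundary metric, a Clifford multiplication $X\cdot$ by tangent vectors,
and the Dirac operator $D=\sum e_i\cdot\nabla_{e_i}$. The unit normal
splits $\Sp$ into parallel orthogonal subbundles $\Sp^\pm$, which are
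interchanged by $X\cdot$ and by $D$; see \cite[Section 2]{Bar}. We
write $\|\cdot\|$ for the $L^2$ norm on $\partial\Omega$. The following
lemma is B\"ar's argument, applied to a single spinor.

\begin{lemma}\label{lem:reilly}
Suppose $R_g\ge-\kappa^2$, and let $\phi$ be a smooth section of
$\Sp^\pm$. There is a section $\xi$ of $\Sp^\mp$ with
$\|\xi\|\le\|\phi\|$ and
\begin{equation}\label{eq:reilly}
 \int_{\partial\Omega}H\bigl(|\phi|^2+|\xi|^2\bigr)
 \le4\Rea\int_{\partial\Omega}\langle D\phi,\xi\rangle+\kappa\|\phi\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Discard the closed components of $\Omega$. By \cite[Section 2]{Bar},
there is a smooth spinor $\Phi$ on $\Omega$ with
$D_\Omega\Phi=\pm\frac{i\kappa}2\Phi$ whose boundary value is
$\phi+\xi$ with $\xi$ in $\Sp^\mp$. Green's formula gives
\[
 \|\phi\|^2-\|\xi\|^2=\kappa\int_\Omega|\Phi|^2.
\]
The integrated Schr\"odinger--Lichnerowicz formula then yields
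\[
 \int_{\partial\Omega}\Bigl(\langle D\Phi,\Phi\rangle-\frac H2|\Phi|^2\Bigr)
 =\int_\Omega\Bigl(|\nabla\Phi|^2+\frac{R_g}4|\Phi|^2-|D_\Omega\Phi|^2\Bigr)
 \ge-\frac{\kappa^2}2\int_\Omega|\Phi|^2\ge-\frac\kappa2\|\phi\|^2.
\]
Since $D$ is symmetric and interchanges $\Sp^\pm$, we have
$\int\langle D\Phi,\Phi\rangle=2\Rea\int\langle D\phi,\xi\rangle$.
\end{proof}

If $H\ge-\eta$, then $\mu=(H+\eta)\,d\sigma_\gamma$ is a nonnegative
measure, and \eqref{eq:reilly} implies
\begin{equation}\label{eq:trace}
 \int_\Sigma|\phi|^2\,d\mu
 \le4\|D\phi\|\,\|\phi\|+(\kappa+2\eta)\|\phi\|^2
\end{equation}
for every section $\phi$ of $\Sp^+$ over $\Sigma$. So $\mu$ is bounded
wherever we can produce a spinor of unit length and bounded energy.

On an almost Euclidean ball, harmonic coordinates provide such a
spinor, except on a set where the coordinates nearly degenerate. That
set may carry mean curvature. However, it can be covered by balls with
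$\sum r_i^{m-1}$ small. This allows us to absorb its contribution into
the supremum of the ratios $r^{1-m}\mu(B_r)$, as we do in
Section~\ref{sec:euclid}.

On a collapsed ball there may be no spinor of small energy, as a short
circle with the bounding spin structure shows. We must then add up the
bounds from many small almost Euclidean balls. The example
$D^2_\eps\times T^{n-2}$ shows that this sum is exactly critical, so no
loss in the exponent is allowed. In Section~\ref{sec:universal} we blow
up a hypothetical counterexample, restrict the measure, and blow up
again, gaining one Euclidean factor each time. Once there are $m-1$
factors, the balls can be counted by projecting them to $\R^{m-1}$.

\section{Almost Euclidean balls}\label{sec:euclid}

In this section and the next, $\Sigma$ is a closed connected
$m$-manifold, $m\ge2$, with $\Ric\ge-(m-1)$. We use the Bishop--Gromov
inequality and Buser's Poincar\'e inequality \cite{Buser} on balls of
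bounded radius. For a map $F=(F^1,\dots,F^k)$, put
\[
 G_F=\bigl(\langle\nabla F^a,\nabla F^b\rangle\bigr)_{a,b},\qquad
 e_F=|\nabla^2F|^2+|\nabla G_F|^2.
\]
If $|dF|\le A$, then $e_F\le C(m,k,A)|\nabla^2F|^2$. A point $x$ is
\emph{$\delta$-regular at scale $r$} if $\Ric\ge-\delta r^{-2}$ and the
pointed Gromov--Hausdorff distance from $B_{r/\delta}(x)$ to the
Euclidean $m$-ball of the same radius is less than $\delta r$.

\subsection{Results from Cheeger--Colding theory}
We use the following four facts.

\smallskip\noindent
(R1) \cite{Colding,CC1}. For each $\delta>0$ there is $\delta'>0$ such
that, if $x$ is $\delta'$-regular at scale $r$, then for all
$y\in B_{2r}(x)$ and $s\le r$ the point $y$ is $\delta$-regular at
scale $s$, and $\Vol B_s(y)$ is at least $1-\delta$ times the Euclidean
value.

\smallskip\noindent
(R2) \cite[Theorems 3.1 and 6.1]{CC1}. Let $(\Sigma_j,p_j)\to(X,p)$.
If $\Vol B_1(p_j)\to0$, then $X$ has Hausdorff dimension at most $m-1$.
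If $\inf_j\Vol B_1(p_j)>0$, then outside a set of Hausdorff dimension
at most $m-2$ all tangent cones of $X$ are $\R^m$.

\smallskip\noindent
(R3) \cite{CC96}; see also \cite{CN15}. Let $(\Sigma_j,p_j)\to(X,p)$,
with lower Ricci bounds tending to zero. If $X=\R^k\times Y$, then for
each $R$ there are harmonic maps $F_j:B_R(p_j)\to\R^k$ converging
uniformly to the projection, with $|dF_j|\le C$ and
\begin{equation}\label{eq:split}
 \fint_{B_R(p_j)}\bigl(|G_{F_j}-I|+|\nabla^2F_j|^2\bigr)\longrightarrow0.
\end{equation}
Conversely, suppose smooth maps $F_j$ with $F_j(p_j)=0$ and uniformly
bounded gradients satisfy \eqref{eq:split} for every $R$. Then
$X=\R^k\times Y$, and the $F_j$ subconverge to the projection. This
direction uses only \eqref{eq:split} and does not require harmonicity.

\smallskip\noindent
(R4) \cite[Theorem 7.10]{CJN}. For each $A$ there is $\delta>0$ with
the following property. Let $x$ be $\delta$-regular at scale $1$, and
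let $F:B_{20}(x)\to\R^m$ be harmonic with $F(x)=0$, $|dF|\le A$ and
$\fint_{B_{20}(x)}|G_F-I|\le\delta$. Then $F$ maps $B_5(x)$
diffeomorphically onto an open set, and
$\bigl||F(y)|-d(x,y)\bigr|\le\frac12$ there.

\smallskip
The theorem cited in (R4) is stated for splitting maps. Their other
defining properties follow on $B_{10}(x)$ from Bochner's formula; see
\cite{CN15}.

\subsection{Good points}
Let $\vv$ be a constant multiple of the volume measure, and set
$V(y,r)=r^{-m}\vv(B_r(y))$. Given $0<r_0\le1$, $\tau>0$ and a
continuous function $e\ge0$, call $y$ \emph{good} if
\begin{equation}\label{eq:good}
 r^2\fint_{B_r(y)}e\le\tau^2(r/r_0)^{1/2}
 \qquad\text{for all }0<r\le r_0,
\end{equation}
and \emph{bad} otherwise. The next lemma is a form of the maximal
function argument used in \cite{CC3,KW}. Its second part requires no
lower volume bound, because $e$ is integrated against the same measure
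that defines $V$.

\begin{lemma}\label{lem:good}
Let $K\subset\Sigma$, and let $e$ be defined on the $r_0$-neighborhood
$U$ of $K$.
\begin{enumerate}
\item If $G$ is a smooth vector-valued function with
$|\nabla G|^2\le e$ and $y\in K$ is good, then
\[
 \fint_{B_r(y)}|G-G(y)|\le C\tau(r/r_0)^{1/4}\qquad(0<r\le r_0).
\]
\item The bad points of $K$ are covered by balls $B_{5r_i}(y_i)$ with
$y_i\in K$, $r_i\le r_0$, and
\begin{equation}\label{eq:content}
 \sum_ir_i^{m-1}\Bigl(\frac{r_0}{r_i}\Bigr)^{1/2}
 \le\frac{Cr_0}{\tau^2\inf_KV(\cdot,r_0)}\int_Ue\,d\vv.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By the Poincar\'e inequality, the mean oscillation of $G$ on $B_r(y)$
is at most $C\tau(r/r_0)^{1/4}$. By volume doubling, the same bound
holds for the difference of the averages over $B_r(y)$ and
$B_{r/2}(y)$. Summing over dyadic radii proves (1).

For (2), the Vitali covering lemma gives disjoint balls $B_{r_i}(y_i)$
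violating \eqref{eq:good} whose fivefold dilates cover the bad points.
Bishop--Gromov gives $\vv(B_{r_i}(y_i))\ge cV(y_i,r_0)r_i^m$, and hence
\[
 \int_{B_{r_i}(y_i)}e\,d\vv
 \ge c\tau^2V(y_i,r_0)\,r_0^{-1}r_i^{m-1}(r_0/r_i)^{1/2}.
\]
Now sum over $i$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $F_j:B_{r_0}(y_j)\subset\Sigma_j\to\R^k$ have uniformly bounded
gradients. Suppose that $y_j$ is good for a function $e_j\ge e_{F_j}$,
with $r_0$ and $\tau$ fixed, and that the eigenvalues of
$G_j=G_{F_j}(y_j)$ have a positive lower bound. If $r_j\to0$, then
every limit of $(\Sigma_j,r_j^{-2}\gamma_j,y_j)$ splits as
$\R^k\times Y$, and $r_j^{-1}G_j^{-1/2}(F_j-F_j(y_j))$ subconverges to
the projection.
\end{lemma}

\begin{proof}
Apply \eqref{eq:good} and Lemma~\ref{lem:good}(1) with $r=Rr_j$. They
show that the rescaled maps satisfy \eqref{eq:split} for every $R$, so
(R3) applies.
\end{proof}

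\subsection{Mean curvature on an almost Euclidean ball}

\begin{proposition}\label{prop:regular}
There are $\delta_0,C_0>0$, depending only on $m$, with the following
property. Let $\Omega$ and $\Sigma$ be as in Theorem~\ref{thm:main},
with $\Lambda\le1$ and $\kappa+2\eta\le1$, and let
$\mu=(H+\eta)\,d\sigma_\gamma$. If $x$ is $\delta_0$-regular at scale
$r\le1$, then $\mu(B_r(x))\le C_0r^{m-1}$.
\end{proposition}

\begin{proof}
Rescale so that $r=1$; this preserves the hypotheses. Put
\[
 M=\sup\bigl\{s^{1-m}\mu(B_s(y)):s>0,\ d(x,y)+2s\le2\bigr\}.
\]
This is finite because $H$ is bounded. We show that $M\le C+M/2$.

Fix a ball $B_s(y)$ in this family and rescale it to radius one. Let
$\eps>0$ be a small constant, to be chosen depending only on $m$. If
$\delta_0$ is small, (R1) and (R3) give a harmonic map
$F:B_{20}(y)\to\R^m$ with $F(y)=0$, $|dF|\le C$ and
\[
 \fint_{B_{20}(y)}\bigl(|G-I|+e_F\bigr)\le\eps,\qquad G=G_F.
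\]
By (R4), the set $W=\{z\in B_5(y):|F(z)|<4\}$ contains $B_3(y)$, and
$F$ maps $W$ properly and injectively, with invertible differential,
into the Euclidean ball of radius $4$. So $W$ is diffeomorphic to that
ball.

The vector fields $\sum_b(G^{-1/2})_{ab}\nabla F^b$ form an orthonormal
frame on $W$, which we may assume to be oriented. Since $W$ is simply
connected, the frame lifts to the spin structure. Let $\phi_0$ be a
unit section of $\Sp^+$ with constant components in the lifted frame.
Where $|G-I|\le\frac12$, we have $|\nabla\phi_0|\le C|\nabla^2F|$.
Define
\[
 \phi=\chi_1\,\chi_2(G)\,\phi_0.
\]
Here $\chi_1$ is a cutoff equal to one on $B_1(y)$ and supported in
$B_2(y)$, and $\chi_2$ equals one for $|G-I|\le\frac14$ and zero for
$|G-I|\ge\frac12$. Then $\|\phi\|+\|D\phi\|\le C$, so \eqref{eq:trace}
gives
\begin{equation}\label{eq:goodpart}
 \mu\bigl(B_1(y)\cap\{|G-I|\le\tfrac14\}\bigr)\le C.
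\end{equation}

Apply Lemma~\ref{lem:good} with $K=B_1(y)$, $e=e_F$ and $r_0=1/10$.
First choose $\tau$ small, and then $\eps$. By part (1), all good
points satisfy $|G-I|\le\frac14$. By part (2), the bad points are
covered by balls $B_{5r_i}(y_i)$ with
\[
 \sum_i(5r_i)^{m-1}\le C\tau^{-2}\eps\le\tfrac12.
\]
These balls have centers in $B_1(y)$ and radii at most $\frac12$. After
undoing the rescaling, they therefore belong to the family defining
$M$. Together with \eqref{eq:goodpart}, this gives
$s^{1-m}\mu(B_s(y))\le C+M/2$, as claimed.
\end{proof}

\section{The universal bound}\label{sec:universal}

Fix $\delta>0$. Call a nonnegative measure $\mu$ on $\Sigma$
\emph{admissible} if it has bounded density with respect to volume and
\[
 \mu(B_r(x))\le r^{m-1}
 \qquad\text{whenever $x$ is $\delta$-regular at scale $r\le1$.}
\]
Restrictions of admissible measures are admissible. Admissibility is
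also preserved by the rescaling
$(\gamma,\mu)\mapsto(r^{-2}\gamma,r^{1-m}\mu)$ for $r\le1$. The aim of
this section is the following packing theorem.

\begin{theorem}\label{thm:packing}
If $\Ric\ge-(m-1)$ and $\mu$ is admissible, then
$\mu(B_1(x))\le C(m,\delta)$ for every $x\in\Sigma$.
\end{theorem}

\subsection{Concentrating sequences}
A \emph{concentrating sequence} consists of pointed manifolds
$(\Sigma_j,p_j)$ with $\Ric\ge-(m-1)\eps_j^2$, $\eps_j\to0$, and
admissible measures $\mu_j$ such that
\begin{equation}\label{eq:conc}
 M_j:=\mu_j(B_1(p_j))\to\infty,\qquad
 \mu_j(B_r(x))\le CM_jr^{m-1}\quad(x\in\Sigma_j,\ r\le1).
\end{equation}
After passing to a subsequence and embedding isometrically in a common
metric space, $(\Sigma_j,p_j)\to(X,p)$ and $\mu_j/M_j\to\mu_\infty$
weakly. The limit satisfies
\begin{equation}\label{eq:frostman}
 \mu_\infty\ne0,\qquad\mu_\infty(B_r(x))\le Cr^{m-1}\quad(r\le1).
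\end{equation}

\begin{lemma}\label{lem:pick}
Let $\mu_j$ be admissible measures on $\Sigma_j$, and let $E_j$ be
Borel sets contained in balls of radius $2$, with
$\mu_j(E_j)\to\infty$. There are $y_j\in E_j$ and $r_j\to0$ such that
$(\Sigma_j,r_j^{-2}\gamma_j,y_j)$, with the measures
$r_j^{1-m}\mu_j|_{E_j}$, is a concentrating sequence.
\end{lemma}

\begin{proof}
Choose $s_j\to0$ with $s_j\mu_j(E_j)\to\infty$. The supremum of
$r^{1-m}\mu_j(E_j\cap B_r(y))$ over $y\in E_j$ and $r\le s_j$ is
finite. It is at least $cs_j\mu_j(E_j)$, because $E_j$ is covered by
$Cs_j^{-m}$ balls of radius $s_j$ centered in $E_j$. Choose $(y_j,r_j)$
attaining at least half of the supremum. The intersection of $E_j$ with
any ball of radius $r\le r_j$ is covered by $C$ balls of radius $r$
centered in $E_j$. This gives \eqref{eq:conc}.
\end{proof}

\begin{lemma}\label{lem:noncollapsed}
If $\mu$ is admissible, $r\le1$, and $\Vol B_r(x)\ge vr^m$ with $v>0$,
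then $\mu(B_r(x))\le C(m,\delta,v)r^{m-1}$.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. If the lemma fails, Lemma~\ref{lem:pick} gives a
concentrating sequence, which is noncollapsed by Bishop--Gromov.
Suppose the tangent cone at $y\in X$ is $\R^m$. Then there is $s>0$
such that points $y_j\to y$ are $\delta$-regular at scale $s$ for large
$j$. Admissibility and $M_j\to\infty$ give $\mu_\infty(B_{s/2}(y))=0$.
By (R2), $\mu_\infty$ is thus carried by a set of dimension at most
$m-2$. This contradicts \eqref{eq:frostman}.
\end{proof}

\subsection{Gaining a Euclidean factor}

\begin{proposition}\label{prop:gain}
Suppose a concentrating sequence converges to $X=\R^k\times Y$, where
$0\le k\le m-2$. Then some concentrating sequence converges to a space
of the form $\R^{k+1}\times Y'$.
\end{proposition}

\begin{proof}
The new direction will come from a smoothed distance function. We fix a
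small $\eps=\eps(m)>0$, whose value is determined in the last step. We
write $o(1)$ for quantities that tend to zero as $j\to\infty$ with all
other choices fixed.

\smallskip\noindent\emph{Step 1: choice of the base point.}
Let $\vv$ be a limit of the normalized volume measures, and let
$V(y,r)=r^{-m}\vv(B_r(y))$. This function is continuous and positive,
and it is nonincreasing in $r$. Let $\Theta(y)\in(0,\infty]$ be its
limit as $r\to0$. By Egorov's theorem, there is a compact set $K_0$
with $\mu_\infty(K_0)>0$ on which one of the following holds:
$V(\cdot,r)\to\infty$ uniformly, or $\Theta$ is finite and
$V(\cdot,r)\to\Theta$ uniformly. In the first case put $s_0=\frac14$.
In the second, choose $s_0\le\frac14$ such that
\[
 \Theta-V(\cdot,4s_0)\le\eps\min_{K_0}V(\cdot,1)\qquad\text{on }K_0.
\]
Let $\theta\in(0,\infty)$ be the supremum of
$r^{1-m}\mu_\infty(K_0\cap B_r(y))$ over $y\in K_0$ and $r\le s_0$.
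Choose a ball $B_s(q)$ in this family attaining at least $\theta/2$.

Rescale all distances by $s^{-1}$, multiply $\mu_j$ and $\mu_\infty$ by
$s^{1-m}$, and renormalize so that $\vv(B_1(q))=1$. The upper bound in
\eqref{eq:conc} still holds with the same numbers $M_j$, and
\begin{equation}\label{eq:theta}
 \mu_\infty(K_0\cap B_r(y))\le\theta r^{m-1}\quad(y\in K_0,\ r\le1),
 \qquad\mu_\infty(K_0\cap B_1(q))\ge\theta/2.
\end{equation}
Write $q=(0,q')$. For small $a>0$, the points of
$K_0\cap\overline B_1(q)$ whose $Y$-component is at distance less than
$a$ from $q'$ are covered by $Ca^{-k}$ balls of radius $4a$ centered in
$K_0$.Their measure is at most $Ca^{m-1-k}\theta\le Ca\theta$. We may
therefore fix $a=a(m)\in(0,\frac14)$ such that the compact set
\[
 K=\{(z,y')\in K_0\cap\overline B_1(q):d_Y(y',q')\ge a\}
\]
satisfies $\mu_\infty(K)\ge\theta/4$. In both cases above, all
sufficiently small $r_0$ satisfy
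\begin{equation}\label{eq:beta}
 \beta:=V(q,a/4)-V(q,4)\le\eps\inf_KV(\cdot,r_0).
\end{equation}
Fix such an $r_0\le\min\{\eps,a/4\}$. Note also that
$\inf_KV(\cdot,r_0)\ge c$.

\smallskip\noindent\emph{Step 2: smoothing the distance function.}
Choose $q_j\to q$, and put $d_j=d(q_j,\cdot)$ and
$\vv_j=\Vol/\Vol B_1(q_j)$. By Laplacian comparison, on
$\Sigma_j\setminus\{q_j\}$ we have
\[
 \Delta d_j=(m-1)\eps_j\coth(\eps_jd_j)\,\vv_j-\omega_j
\]
in the sense of distributions, with a measure $\omega_j\ge0$. Let
$\chi\ge0$ be smooth, supported in $(a/4,4)$, and equal to one on
$[a/3,3]$. Testing with $d_j^{1-m}\chi(d_j)$ gives
\[
 \int d_j^{1-m}\chi(d_j)\,d\omega_j
 =\int d_j^{1-m}\chi'(d_j)\,d\vv_j+o(1).
\]
The right side converges to
\[
 \int r^{1-m}\chi'(r)\,d\bigl(r^mV(q,r)\bigr)
 =\int\bigl(r\chi'(r)-m\chi(r)\bigr)\,dV(q,r)\le C\beta.
\]
Hence $\omega_j(\{a/3\le d_j\le3\})\le C\beta+o(1)$. Also
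$\beta\le V(q,a/4)\le C$.

Fix a smooth function $\varphi$ that vanishes on $[3,\infty)$, with
$0\le\varphi'\le1$, $\varphi'=0$ on $[0,a/3]$, and $\varphi'=1$ on
$[a/2,2]$. The function $f_j=\varphi(d_j)$ is $1$-Lipschitz, and
\[
 \Delta f_j=h_j\vv_j-\varphi'(d_j)\,\omega_j,
\]
where $|h_j|\le C$ and $h_j$ vanishes outside $B_3(q_j)$. In
particular, $\Delta f_j$ has total variation at most $C$. Set $t=r_0^2$
and $u_j=P_tf_j$. The Lipschitz bound and the variation bound give
\[
 |\nabla u_j|\le C,\qquad
 \|P_{2t}f_j-f_j\|_{L^\infty}\le Cr_0,\qquad
 \|P_{2t}f_j-f_j\|_{L^1(\vv_j)}\le Cr_0^2.
\]
The loss of Dirichlet energy is therefore
\[
 \int\bigl(|\nabla f_j|^2-|\nabla u_j|^2\bigr)d\vv_j
 =\int(P_{2t}f_j-f_j)\,d(\Delta f_j)\le C(r_0^2+\beta r_0)+o(1).
\]
For $\lambda\ge0$, both $(1-e^{-t\lambda})^2$ and
$t\lambda e^{-2t\lambda}$ are at most $1-e^{-2t\lambda}$. By the
spectral theorem, the loss of energy thus bounds both
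$\int|\nabla(u_j-f_j)|^2d\vv_j$ and $t\int|\Delta u_j|^2d\vv_j$.
Bochner's formula now gives
\begin{equation}\label{eq:energy}
 \int\bigl(|\nabla^2u_j|^2+r_0^{-2}|\nabla(u_j-f_j)|^2\bigr)d\vv_j
 \le C\Bigl(1+\frac\beta{r_0}\Bigr)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: independence from the old directions.}
Let $K_j\subset\Sigma_j$ consist of the points within distance
$\eps_j'$ of $K$ in the common metric space. If $\eps_j'\to0$ slowly
enough, the measures $\lambda_j=M_j^{-1}\mu_j|_{K_j}$ converge weakly
to $\mu_\infty|_K$. Let $x_j:B_{10}(q_j)\to\R^k$ be the harmonic maps
from (R3). We claim that there is $c_1=c_1(m)>0$ such that, for large
$j$,
\begin{equation}\label{eq:indep}
 \fint_{B_{r_0}(y)}|\nabla(b\cdot x_j+b_0f_j)|^2\ge c_1
\end{equation}
for all $y\in K_j$ and all unit vectors $(b,b_0)\in\R^k\times\R$.

To see this, consider the limit function $\ell$ near a point
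$(z,y')\in K$. Up to an additive constant,
$\ell=b\cdot z+b_0\,d(q,\cdot)$ there. Move $y'$ toward $q'$ by the
distance $r_0/4$. This leaves $z$ fixed and decreases $d(q,\cdot)$ by
at least $ar_0/8$, so it changes $\ell$ by at least $|b_0|ar_0/8$.
Alternatively, move $z$ by $r_0/4$ in the direction of $b$. This
changes $\ell$ by at least $(|b|-|b_0|)r_0/4$. One of these two changes
is at least $cr_0$. By uniform convergence, $b\cdot x_j+b_0f_j$
oscillates by at least $cr_0$ on $B_{r_0/2}(y)$. Its gradient is
bounded by $C$, so by volume doubling its mean oscillation on
$B_{r_0}(y)$ is also at least $cr_0$. The Poincar\'e inequality gives
\eqref{eq:indep}.

Put $F_j=(x_j,u_j)$, and define good points using
\[
 e_j=e_{F_j}+r_0^{-2}|\nabla(u_j-f_j)|^2.
\]
At a good point $y\in K_j$, \eqref{eq:good} with $r=r_0$ gives
$\fint_{B_{r_0}(y)}|\nabla(u_j-f_j)|^2\le\tau^2$. If $\tau=\tau(m)$ is
small, the average of $G_{F_j}$ over this ball is then at least
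$\frac{c_1}2I$. Lemma~\ref{lem:good}(1) yields
\begin{equation}\label{eq:gram}
 G_{F_j}(y)\ge\tfrac{c_1}4I.
\end{equation}

\smallskip\noindent\emph{Step 4: the good points carry a fixed
proportion of the measure.}
Cover the bad points of $K_j$ as in Lemma~\ref{lem:good}(2). By
\eqref{eq:split}, \eqref{eq:energy} and \eqref{eq:beta},
\begin{equation}\label{eq:badsum}
 \sum_ir_i^{m-1}\Bigl(\frac{r_0}{r_i}\Bigr)^{1/2}
 \le\frac{C(r_0+\beta)}{\inf_KV(\cdot,r_0)}+o(1)\le C\eps+o(1).
\end{equation}
Fix $r_1\in(0,r_0)$ with $(r_1/r_0)^{1/2}\le\theta$. By
\eqref{eq:theta}, weak convergence and the compactness of
$K\times[r_1,r_0]$, for large $j$ we have
\[
 \lambda_j(B_{5r}(y))\le C\theta r^{m-1}
 \qquad(y\in K_j,\ r_1\le r\le r_0).
\]
For $r<r_1$ we use \eqref{eq:conc} instead:
\[
 \lambda_j(B_{5r}(y))\le Cr^{m-1}\le C\theta r^{m-1}(r_0/r)^{1/2}.
\]
By \eqref{eq:badsum}, the bad points thus have $\lambda_j$-measure at
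most $C\theta\eps+o(1)$. Here $C$ depends only on $m$, and we take
$\eps$ with $C\eps\le1/8$.

Since $\mu_\infty(K)\ge\theta/4$, the set $E_j$ of good points of $K_j$
satisfies $\mu_j(E_j)\ge\theta M_j/10\to\infty$. Lemma~\ref{lem:pick}
gives a concentrating sequence based at points of $E_j$. By
\eqref{eq:gram} and Lemma~\ref{lem:blowup}, its limit splits off
$\R^{k+1}$.
\end{proof}

\subsection{Counting balls in codimension one}

\begin{lemma}\label{lem:count}
Let $\mu$ be admissible, and let $F:B_3(p)\to\R^{m-1}$ be smooth with
$|dF|\le A$. Let $E\subset B_1(p)$ be a Borel set of points that are
good for $e_F$, with $r_0=1$ and $\tau=1$, and at which
$|G_F-I|\le\frac14$. Then $\mu(E)\le C(m,\delta,A)$.
\end{lemma}

\begin{proof}
We first show that there are $s_0\in(0,\frac15)$ and $v>0$, depending
only on $m$ and $A$, such that for $y\in E$ and $0<d=d(y,z)\le s_0$,
\begin{equation}\label{eq:dichotomy}
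 |F(y)-F(z)|\ge d/2\qquad\text{or}\qquad\Vol B_d(y)\ge vd^m.
\end{equation}
Otherwise there is a sequence of counterexamples with $d_j\to0$ and
$d_j^{-m}\Vol B_{d_j}(y_j)\to0$. Rescaled by $d_j^{-1}$, they
subconverge to some $\R^{m-1}\times Y$, by Lemma~\ref{lem:blowup}. This
limit is collapsed, so its dimension is at most $m-1$ by (R2). Hence
$Y$ contains no segment, and is a point. The convergence of the maps in
Lemma~\ref{lem:blowup} then gives
$|F_j(y_j)-F_j(z_j)|/d_j\ge\sqrt{3/4}-o(1)$, a contradiction.

We may assume that $v$ is less than the volume of the Euclidean unit
ball. For $y\in E$, let $\rho(y)>0$ be the largest $r\le s_0$ with
$\Vol B_r(y)\ge vr^m$. It suffices to bound $\mu(E\cap B)$ for a ball
$B$ of radius $s_0/2$. Choose $y_i\in E\cap B$ such that the balls
$B_{\rho_i}(y_i)$, $\rho_i=\rho(y_i)$, are disjoint and their fivefold
dilates cover $E\cap B$.

For $i\ne l$ we have $s_0\ge d(y_i,y_l)\ge\rho_i+\rho_l>\rho_i$. The
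second alternative in \eqref{eq:dichotomy} therefore fails, and
\[
 |F(y_i)-F(y_l)|\ge(\rho_i+\rho_l)/2.
\]
So the balls of radius $\rho_i/2$ about $F(y_i)$ are disjoint in
$\R^{m-1}$. They lie in a ball of radius $A+1$, whence
$\sum\rho_i^{m-1}\le C(m,A)$. Finally, Lemma~\ref{lem:noncollapsed}
gives $\mu(B_{5\rho_i}(y_i))\le C(m,\delta,A)\rho_i^{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
If the theorem fails, Lemma~\ref{lem:pick} gives a concentrating
sequence. Applying Proposition~\ref{prop:gain} at most $m-1$ times, we
obtain one whose limit is $\R^{m-1}\times Y$. Let
$F_j:B_3(p_j)\to\R^{m-1}$ be the maps from (R3). Let $E_j$ be the set
of points of $B_1(p_j)$ that are good for $e_{F_j}$, with $r_0=1$ and a
small fixed $\tau\le1$.

By \eqref{eq:split} and Lemma~\ref{lem:good}(1), we have
$|G_{F_j}-I|\le\frac14$ on $E_j$ for large $j$. So
$\mu_j(E_j)\le C(m,\delta)$ by Lemma~\ref{lem:count}. By
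\eqref{eq:split} and \eqref{eq:content}, the rest of $B_1(p_j)$ is
covered by balls with $\sum r_i^{m-1}\to0$. Its measure is $o(M_j)$ by
\eqref{eq:conc}. Thus $M_j\le C(m,\delta)+o(M_j)$, which contradicts
$M_j\to\infty$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:scale}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale so that $r=1$, and hence $\Lambda\le1$. Put $b=\kappa+2\eta$
and $\mu=(H+\eta)\,d\sigma_\gamma$. If $b\le1$,
Proposition~\ref{prop:regular} says that $\mu/C_0$ is admissible with
$\delta=\delta_0$. Theorem~\ref{thm:packing} gives $\mu(B_1(x))\le C$.
If $b>1$, the same result after rescaling shows that balls of radius
$1/b$ have measure at most $Cb^{1-m}$. Since $Cb^m$ such balls cover
$B_1(x)$, we get $\mu(B_1(x))\le Cb$. Finally,
$|H|\le(H+\eta)+\eta$ and $\Vol B_1(x)\le C$. This proves
\eqref{eq:local}.

By Bishop--Gromov, $\Sigma$ is covered by $Ce^{(m-1)\Lambda L}$ balls
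of radius $\min\{L,\Lambda^{-1}\}$. This proves \eqref{eq:global}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scale}]
The function $\varrho_\eps$ is upper semicontinuous and has a positive
lower bound on $\Sigma$. By (R1), there is $\delta=\delta(m,\eps)$ such
that $\varrho_\eps\ge r$ on $B_r(x)$ whenever $x$ is $\delta$-regular
at scale $r\le1$. Thus $c\varrho_\eps^{-1}d\sigma_\gamma$ is
admissible, and Theorem~\ref{thm:packing} applies.
\end{proof}

\section{Boundaries near the round sphere}

Let $\Sigma_j\subset\partial\Omega_j$ satisfy the curvature hypotheses
of Theorem~\ref{thm:sharp}, with $\Sigma_j\to S^m$. We must show that
$\limsup\int_{\Sigma_j}H\le m\Vol(S^m)$. In this section we omit the
index $j$, and constants may also depend on $\Lambda$ and on Lebesgue
exponents. By \cite{Colding,CC1}, $\Vol(\Sigma)\to\Vol(S^m)$ and
$\Sigma$ is diffeomorphic to $S^m$ for large $j$.
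Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:morrey}
 \int_{B_r(x)}H\le Cr^{m-1}\qquad(x\in\Sigma,\ r>0).
\end{equation}
We first construct an approximate Killing spinor that has unit length
on a set carrying almost all of the mean curvature.

\begin{lemma}\label{lem:killing}
For large $j$ there are a smooth section $\zeta$ of $\Sp$ over $\Sigma$
and a smooth function $h$ such that
\[
 0\le h\le H,\qquad\int_\Sigma(H-h)\to0,\qquad
 |\zeta|\le1,\qquad|\zeta|=1\ \text{on }\{h>0\}.
\]
Moreover, $\mathcal R(X)=\nabla_X\zeta+\frac12X\cdot\zeta$ tends to
zero in $L^q$ for every $q<2$.
\end{lemma}

\begin{proof}
By spectral convergence \cite{CC3,Honda}, there are eigenfunctions
$F^0,\dots,F^m$, with eigenvalues $\lambda_a\to m$, that converge to
the coordinate functions of $S^m\subset\R^{m+1}$. The functions
converge uniformly, their gradients are uniformly bounded, and the
inner products of their gradients converge in $L^2$. Define sections of
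$T\Omega|_\Sigma=T\Sigma\oplus\R\nu$, and their Gram matrix, by
\[
 Z^a=\nabla F^a+\sqrt{\lambda_a/m}\,F^a\nu,\qquad
 G^{ab}=\langle Z^a,Z^b\rangle.
\]
Then $G$ is uniformly bounded and $G\to I$ in $L^2$.

The functions $e^{\sqrt{\lambda_a}\,t}F^a$ are harmonic on
$\Sigma\times\R$. They converge to the components of a local
diffeomorphism $S^m\times\R\to\R^{m+1}$. On a ball of small fixed
radius about any point $(x,0)$, they therefore satisfy the hypotheses
of (R4) in dimension $m+1$, for large $j$, after rescaling and an
affine normalization. So their differentials are independent, and the
$Z^a$ form a frame everywhere on $\Sigma$. We may assume that it is
oriented. Since $\Sigma$ is simply connected, the orthonormal frame
$G^{-1/2}Z$ lifts to the spin structure of $\Omega$. Let $\zeta_0$ be a
unit spinor with constant components in this frame.

We next estimate $\nabla G$. For $F=F^a\pm F^b$, Bochner's formula
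gives $\Delta|\nabla F|^2\ge-C$. Since $\Delta|\nabla F|^2$ has
integral zero, it is bounded in $L^1$. By polarization,
$\|\Delta G\|_{L^1}\le C$. Multiply $\Delta u$, where
$u=G^{ab}-\delta^{ab}$, by $u$ and by its truncation at $\pm\eps$, and
integrate. This gives
\[
 \int|\nabla u|^2\le C,\qquad\int_{\{|u|<\eps\}}|\nabla u|^2\le C\eps.
\]
As $u\to0$ in measure, so does $\nabla u$. Hence $\nabla G$ is bounded
in $L^2$ and tends to zero in $L^q$ for $q<2$.

Give $T\Sigma\oplus\R\nu$ the metric connection defined by
$\widetilde\nabla_XY=\nabla_XY-\langle X,Y\rangle\nu$ and
$\widetilde\nabla_X\nu=X$. With $Q^a=\nabla^2F^a+F^a\gamma$, we have
$\widetilde\nabla_XZ^a=Q^a(X)+o(1)$ uniformly for unit $X$. Therefore
\[
 X(G^{ab})=Q^a(X,\nabla F^b)+Q^b(X,\nabla F^a)+o(1).
\]
Write $\partial_c$ for the derivative along $\nabla F^c$. The symmetry
of the $Q^a$ gives
\[
 2Q^a(\nabla F^b,\nabla F^c)
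 =\partial_cG^{ab}+\partial_bG^{ac}-\partial_aG^{bc}+o(1).
\]
Where $|G-I|\le\frac12$, we have
$\sum_b\langle X,\nabla F^b\rangle^2\ge\frac12|X|^2$. On that set it
follows that $|Q^a|\le C|\nabla G|+o(1)$, and hence
$|\widetilde\nabla\zeta_0|\le C|\nabla G|+o(1)$. The lift of
$\widetilde\nabla$ to $\Sp$ is $\nabla_X\pm\frac12X\cdot$, with a sign
that depends on conventions. We obtain the plus sign by reversing the
$\Sp^-$-component of $\zeta_0$ if necessary.

Set $\zeta=\chi_2(G)\zeta_0$, with $\chi_2$ as in
Proposition~\ref{prop:regular}. Then
$|\mathcal R|\le C|\nabla G|+o(1)$. Set $h=\chi_3(G)H$, where
$\chi_3$ is a cutoff equal to one for $|G-I|\le\frac18$ and zero for
$|G-I|\ge\frac14$. To estimate $\int(H-h)$, apply Lemma~\ref{lem:good}
with $e=|\nabla G|^2$, a small fixed $\tau$, and an arbitrary small
$r_0$. For large $j$, all good points satisfy $|G-I|\le\frac18$. By
\eqref{eq:content} and \eqref{eq:morrey}, the integral of $H$ over the
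bad points is at most $Cr_0$. Thus $\int(H-h)\to0$.
\end{proof}

We now solve $D\phi=h\zeta$ approximately and use $\phi$ in
Lemma~\ref{lem:reilly}. The resulting inequality \eqref{eq:gap} is a
version, with an error term, of an inequality of Hijazi--Montiel
\cite{HM}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The Gaussian heat kernel bound \cite{LY} and \eqref{eq:morrey} give
$\|P_th\|_{L^\infty}\le Ct^{-1/2}$ for $t\le1$. Since $h$ is bounded in
$L^1$, interpolation yields
\begin{equation}\label{eq:heat}
 \|P_th\|_{L^p}\le Ct^{-\frac12+\frac1{2p}}\qquad(t\le1).
\end{equation}
Let $\bar h$ be the average of $h$, and put
\[
 f=\int_0^\infty e^{-m(m-2)t/4}P_t(h-\bar h)\,dt,\qquad
 w=\frac{m-2}2f+\frac2m\bar h.
\]
The function $f$ has mean zero and solves
$-\Delta f+\frac{m(m-2)}4f=h-\bar h$. In particular, $\int hf\ge0$, and
so
\begin{equation}\label{eq:lower}
 \int hw\ge\frac2{m\Vol(\Sigma)}\Bigl(\int h\Bigr)^2.
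\end{equation}
For $2\le p<\infty$ and $t\le1$, the gradient estimate
$|\nabla P_tu|^2\le Ct^{-1}P_t(u^2)$ \cite{BGL} and \eqref{eq:heat}
give $\|\nabla P_th\|_{L^p}\le Ct^{-1+1/(2p)}$. For $t\ge1$ the
spectral gap gives exponential decay. Hence $\nabla f$ and $w$ are
bounded in $L^p$ for every finite $p$.

Define $\phi_0=\nabla f\cdot\zeta+w\zeta$. We have
\[
 D(\nabla f\cdot\zeta)
 =-(\Delta f)\zeta-\nabla f\cdot D\zeta-2\nabla_{\nabla f}\zeta,\qquad
 D(w\zeta)=\nabla w\cdot\zeta+wD\zeta.
\]
Substituting $\nabla_X\zeta=-\frac12X\cdot\zeta+\mathcal R(X)$, we find
that the multiples of $\nabla f\cdot\zeta$ cancel. Thus
\[
 D\phi_0=h\zeta+\mathcal E,\qquad
 |\mathcal E|\le C(|\nabla f|+|w|)|\mathcal R|.
\]
By Lemma~\ref{lem:killing} and H\"older's inequality,
$\mathcal E\to0$ in $L^q$ for every $q<2$.

We need an error that is small in $L^2$, so we correct $\phi_0$. Since
$D^2=\nabla^*\nabla+R_\gamma/4$ and $R_\gamma\ge-C$, semigroup
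domination \cite{HSU} gives $|e^{-tD^2}\psi|\le e^{Ct}P_t|\psi|$. For
$0<s\le1$ it follows that
\[
 \|(1+D^2)^{-s}\psi\|
 \le C\|(C+1+D^2)^{-s}\psi\|
 \le C\int_0^\infty t^{s-1}e^{-t}\bigl\|P_t|\psi|\bigr\|\,dt.
\]
For $\psi=h\zeta$ we use \eqref{eq:heat} with $p=2$. For
$\psi=\mathcal E$ we use the bound
$\|P_t\|_{L^q\to L^2}\le Ct^{-\frac m2(\frac1q-\frac12)}$, $t\le1$,
with $q$ close to $2$. The result is
\[
 \|(1+D^2)^{-3/8}(h\zeta)\|\le C,\qquad
 \|(1+D^2)^{-1/8}\mathcal E\|\to0.
\]
Hence $\phi_1=(D+i)^{-1}\mathcal E$ satisfies $\|\phi_1\|\to0$ and
$\int h\langle\phi_1,\zeta\rangle\to0$. The spinor
$\phi=\phi_0-\phi_1$ is smooth and bounded in $L^2$, and
\[
 D\phi=h\zeta+i\phi_1.
\]

Extend $\phi$ by zero to the other boundary components, and apply
Lemma~\ref{lem:reilly} with $\kappa=0$ to its two components
$\phi^\pm$. Using $0\le h\le H$ and
$4|\zeta^\mp||\xi|\le4|\zeta^\mp|^2+|\xi|^2$, and adding the results,
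we obtain
\begin{equation}\label{eq:gap}
 \int h|\phi|^2\le4\int h|\zeta|^2+4\|\phi_1\|\,\|\phi\|
 =4\int h+o(1).
\end{equation}
Clifford multiplication is skew-adjoint, so
$\Rea\langle\nabla f\cdot\zeta,\zeta\rangle=0$. Therefore
\[
 \int hw=\Rea\int h\langle\phi,\zeta\rangle+o(1)
 \le\frac14\int h|\phi|^2+\int h+o(1)\le2\int h+o(1).
\]
Comparison with \eqref{eq:lower} gives
$\limsup\int h\le m\Vol(S^m)$. Since $\int(H-h)\to0$, the theorem
follows.
\end{proof}

\end{document}
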